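\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\calU}{\mathcal U}
\newcommand{\calS}{\mathcal S}
\newcommand{\HU}{\mathcal{HU}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Link}{Link}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\usr}{usr}

\begin{document}

\title[A short proof of homological stability]{A Short Proof of Homological
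Stability for Automorphism Groups of Quadratic Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Friedrich's homological stability theorem for the
unitary groups of arbitrary, possibly singular, quadratic modules over a ring of
finite unitary stable rank, and of its analogue for general linear groups. The
connectivity of the complex of hyperbolic pairs is derived directly from the
stable range conditions by link arguments. No earlier connectivity or
cancellation theorem for modules or forms is assumed. In the unitary case the
argument lowers the required Witt index by one.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

A sequence of groups $G_0\subset G_1\subset\cdots$ is homologically stable if, for
each $k$, the map $H_k(G_m)\to H_k(G_{m+1})$ is an isomorphism for all large $m$.
An argument of Quillen reduces this property to the high connectivity of complexes
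on which the groups act, and the connectivity is where the difficulty lies.
Friedrich~\cite{F} established it for the automorphism groups of arbitrary modules
and quadratic modules. This paper gives a simpler proof.

\subsection{General Linear Groups}

Stability for $\GL_n(R)$ over a ring of finite stable rank $\sr(R)$ is due to van
der Kallen~\cite{vdK}. For a right $R$-module $M$, let $\rk(M)$ be the supremum of
those $n$ for which $M$ has a summand $R^n$. We denote commutator subgroups by a
prime.

\begin{thma}
Let $m\ge0$ and let $M$ be an $R$-module with $\rk(M)\ge\sr(R)+m$. Then
\[H_k(\GL(M);\Z)\longrightarrow H_k(\GL(M\oplus R);\Z)\]
is surjective for $k\le\frac m2$ and bijective for $k\le\frac{m-1}2$. If $m\ge3$,
the same holds for $\GL(M)'\to\GL(M\oplus R)'$.
\end{thma}

This contains \cite[Thm.~A]{F}, whose assertion about commutator subgroups
concerns only $H_0$ when $m\le2$.

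\subsection{Unitary Groups}

Let $H$ be the hyperbolic plane. Stability for $U(H^n)$ was proved by
Charney~\cite{Ch87} over Dedekind domains, and by Mirzaii--van der
Kallen~\cite{MvdK} over rings of finite unitary stable rank $\usr(R)$. The main
theorem of~\cite{F} allows any quadratic module $M$. Its range depends on the Witt
index $g(M)$, the supremum of those $n$ for which $M$ has an orthogonal summand
$H^n$. We prove it in the following form.

\begin{thmb}
Let $m\ge0$ and let $M$ be a quadratic module with $g(M)\ge\usr(R)+m$. Then
\[H_k(U(M);\Z)\longrightarrow H_k(U(M\oplus H);\Z)\]
is surjective for $k\le\frac m2$ and bijective for $k\le\frac{m-1}2$. If $m\ge3$,
the same holds for $U(M)'\to U(M\oplus H)'$.
\end{thmb}

All assertions of \cite[Thm.~B]{F} concern degrees $k\le\frac{m-1}2$, so they
follow from this. Twisted coefficients are treated in Theorem~\ref{MainU}. The
central step is Theorem~\ref{ConnU}, which says that the complex $\HU(M)$ of
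hyperbolic pairs is $\lfloor\frac{g(M)-\usr(R)-2}2\rfloor$-connected. The bound in
\cite[Thm.~3.4]{F} has $3$ in place of the $2$ in the numerator.

The proof in~\cite{F} follows~\cite{MvdK}. It brings unimodular sequences into a
normal form by a calculus of block matrices, adapts van der Kallen's simultaneous
induction on four connectivity statements, and applies a nerve theorem twice:
first to reach the complex of isotropic sequences, and then to reach $\HU(M)$.
Over $\Z$ there is a much shorter proof by Galatius--Randal-Williams
\cite[Thm.~3.2]{GRW}. It rests on control of the Witt index of the kernel of an
\emph{arbitrary} functional, whereas the stable range conditions concern only
surjective ones. Three observations give a short proof over general rings.
\begin{enumerate}
\item If $\tau$ is a $\lambda$-unimodular set of vectors, orthogonal to each other
or not, then $\tau^\perp$ is a quadratic module whose Witt index has dropped by at
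most $|\tau|$. It may be singular, but the theorem being proved applies to it by
induction. So $\HU(M)$ can be compared directly with a complex of unimodular sets,
and the complex of isotropic sequences is not needed.
\item The comparison needs only half of the known connectivity of the complex of
unimodular sets. That half follows from a single link argument
(Proposition~\ref{Unimodular}), which replaces van der Kallen's induction.
\item The Witt index of $\tau^\perp$ can be estimated one functional at a time.
One short lemma (Lemma~\ref{ExchangeU}) gives both this estimate and cancellation,
and replaces the block matrices.
\end{enumerate}

Several ingredients come from earlier work. Lemma~\ref{Links} is the standard link
argument, see \cite[Prop.~2.5]{GRW} and \cite[Sec.~2.1]{HV}. Lemma~\ref{Compare}
is a simplicial variant of the nerve theorem of~\cite{MvdK}, and the use of
unimodular sequences as an auxiliary complex comes from that paper too. Our check
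of its condition~(c) is a step of the argument of~\cite{GRW}. For alternating forms
over commutative rings, Sierra--Wahl~\cite{SW} use a statement about surjective
functionals that is close to Lemma~\ref{ExchangeU}.

Beyond textbook material, Theorems~A and~B use one quoted result, a general fact
about ordering the vertices of a complex (Lemma~\ref{Order}). For twisted
coefficients we quote the formal stability theorem of
Randal-Williams--Wahl~\cite{RWW}, as does~\cite{F}.

\subsection{Moduli Spaces of Manifolds}

Friedrich applies the connectivity of $\HU(M)$ to diffeomorphism groups of
non-simply-connected manifolds \cite[Thm.~C]{F}. In Section~\ref{Manifolds} we
supply the algebraic input to that application. We do not change or reprove its
geometric part.

\section{Homological Stability for General Linear Groups}\label{GL}

This section proves Theorem~A and sets up the tools shared with the unitary case.
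Throughout the paper $R$ is a non-zero ring, and $|\sigma|$ is the number of
vertices of a simplex $\sigma$. A space is $(-1)$-connected if it is non-empty, and
every space is $n$-connected for $n\le-2$.

\subsection{The Complex and its Connectivity}

\begin{defn}
Let $s\ge1$. Condition $(\mathrm S_s)$ says that whenever $r_1,\dots,r_s,r$
generate $R$ as a left ideal, so do $r_1+t_1r,\dots,r_s+t_sr$ for some $t_i\in R$.
The least such $s$ is $\sr(R)$.
\end{defn}

Fix $s$ for which $(\mathrm S_s)$ holds. We shall need to restrict the available
functionals on a module, so we work with \emph{pairings} $P=(K,V)$. Here $K$ is a
left module, $V$ is a right module, and $(a,v)\mapsto a\cdot v\in R$ is a
biadditive map with $(ra)\cdot(vr')=r(a\cdot v)r'$. No non-degeneracy is assumed.
We write $\perp$ for annihilators, and $R$ for the pairing $(R,R)$ given by
multiplication.

Let $\calS(P)$ be the simplicial complex whose simplices are the finite sets
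$\sigma=\{(a_i,v_i)\}\subset K\times V$ with $a_i\cdot v_j=\delta_{ij}$. It is a
version of Charney's complex of split unimodular sequences~\cite{Ch84}. Let
$\rk(P)$ be the supremum of the numbers $|\sigma|$, so that $\rk(M^*,M)=\rk(M)$
for a module $M$. A simplex $\sigma$ gives a splitting
$P\cong P_\sigma\oplus R^{|\sigma|}$, with \emph{complement}
\begin{equation}\label{Complement}
P_\sigma:=\bigl(\{v_i\}^\perp,\{a_i\}^\perp\bigr)
\cong\bigl(\{v_i\}^\perp,V/\langle v_i\rangle\bigr)
\cong\bigl(K/\langle a_i\rangle,\{a_i\}^\perp\bigr).
\end{equation}
So up to isomorphism $P_\sigma$ is determined by the $v_i$ alone, and also by the
$a_i$ alone.

\begin{thm}\label{ConnGL}
If $\rk(P)\ge2n+s+2$, then $\calS(P)$ is $n$-connected.
\end{thm}

We begin with two topological lemmas. Let the vertices of a simplicial complex $Z$
be divided into two classes, spanning full subcomplexes $X$ and $Y$. For simplices
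$\sigma\in X$ and $\tau\in Y$ put
\[X_\tau=X\cap\Link_Z(\tau),\qquad Y_\sigma=Y\cap\Link_Z(\sigma).\]
Let $Z_j$ consist of the simplices with at most $j$ vertices in $Y$. Thus $Z_0=X$.

\begin{lem}\label{Links}
Let $n,j\ge0$. If $X_\tau$ is $(n-|\tau|)$-connected for all $\tau\in Y$ with
$|\tau|>j$, then the pair $(Z,Z_j)$ is $n$-connected.
\end{lem}

\begin{proof}
One obtains $Z_i$ from $Z_{i-1}$ by attaching the contractible complex
$\tau*X_\tau$ along $\partial\tau*X_\tau$, for each $\tau\in Y$ with $|\tau|=i$.
The complex $\partial\tau*X_\tau$ is the $(i-1)$-fold suspension of $X_\tau$, so it
is $(n-1)$-connected if $i>j$. Hence $(Z_i,Z_{i-1})$ is $n$-connected for $i>j$.
\end{proof}

\begin{lem}\label{Compare}
Let $n\ge0$ and $X\ne\emptyset$. Then $X$ is $n$-connected provided that
\begin{enumerate}[(a)]
\item $Y$ is $n$-connected, and $Y_\sigma$ is $(n-|\sigma|)$-connected for all
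$\sigma\in X$;
\item $X_\tau$ is $(n+1-|\tau|)$-connected for all $\tau\in Y$ with $|\tau|\ge2$;
\item for each vertex $y$ of $Y$, the inclusion of the $n$-skeleton of $X_y$ into
$X$ is nullhomotopic.
\end{enumerate}
\end{lem}

\begin{proof}
By (a) and Lemma~\ref{Links} with $X$ and $Y$ interchanged, $Z$ is $n$-connected.
By (b) and Lemma~\ref{Links}, $(Z,Z_1)$ is $(n+1)$-connected, so $Z_1$ is
$n$-connected. Now $Z_1$ is $X$ with a cone attached to each $X_y$. The union of
$X$ and the cones on the $n$-skeleta of the $X_y$ contains the $(n+1)$-skeleton of
$Z_1$, so it is $n$-connected. By (c) it retracts onto $X$.
\end{proof}

The stable range condition enters through the next lemma.

\begin{lem}\label{ExchangeGL}
Let $P=(K,V)=P'\oplus R$ with $\rk(P')\ge s$, and let $\ell\colon K\to R$ be a
linear surjection. Then $\calS(P)$ has a vertex $(a,v)$ with $\ell(a)=1$ and
$P_{(a,v)}\cong P'$.
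\end{lem}

\begin{proof}
Choose a simplex $\sigma=\{(a_i,v_i)\}$ of $\calS(P')$ with $s$ vertices. Since
$K=\langle a_i\rangle\oplus\{v_i\}^\perp$, we can write
$1=\sum r_i\ell(a_i)+\ell(u)$ with $u\in\{v_i\}^\perp$. By $(\mathrm S_s)$ there
are $a_i'=a_i+t_iu$ such that the $\ell(a_i')$ generate $R$ as a left ideal. The
set $\sigma'=\{(a_i',v_i)\}$ is a simplex, and
$P_{\sigma'}\cong P_\sigma=P'_\sigma\oplus R$ by~\eqref{Complement}. Let $(b,v)$
be the vertex of $\calS(P_{\sigma'})$ corresponding to the last summand. Then
$P_{(b,v)}\cong P'_\sigma\oplus R^s\cong P'$. As $v^\perp$ contains the $a_i'$,
there is $a\in b+v^\perp$ with $\ell(a)=1$. Finally $P_{(a,v)}\cong P_{(b,v)}$
by~\eqref{Complement}.
\end{proof}

\begin{cor}\label{RankGL}
Let $g\ge s$ and $\rk(P)\ge g+j$.
\begin{enumerate}
\item The complements $P_\sigma$ with $|\sigma|=j$ are all isomorphic, and have
rank at least $g$.
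\item If $\ell\colon K\to R^j$ is a linear surjection, then
$\rk(\ker\ell,V)\ge g$.
\end{enumerate}
\end{cor}

\begin{proof}
Taking one vertex of $\sigma$, or one coordinate of $\ell$, at a time, we may
assume $j=1$. Write $P=P'\oplus R$ with $\rk(P')\ge g$.

(1) Given a vertex $(b,w)$, apply Lemma~\ref{ExchangeGL} to $\ell(x)=x\cdot w$.
Then $(a,w)$ is a vertex too, and \eqref{Complement} gives
$P_{(b,w)}\cong P_{(a,w)}\cong P_{(a,v)}\cong P'$.

(2) Take $(a,v)$ as in Lemma~\ref{ExchangeGL}. Each simplex $\{(a_i,v_i)\}$ of
$\calS(P_{(a,v)})$ gives a simplex $\{(a_i-\ell(a_i)a,\,v_i)\}$ of
$\calS(\ker\ell,V)$.
\end{proof}

Call a finite set $\tau\subset V$ \emph{unimodular} if the evaluation map
$K\to R^\tau$ is onto. For any subset $S\subset V$, let $\calU(K,S)$ be the complex
of unimodular subsets of $S$. The link of a simplex $\tau$ is
$\calU(\tau^\perp,S)$, because $K\to R^\tau\oplus R^\rho$ is onto precisely when
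$\tau^\perp\to R^\rho$ is.

All our inductions on connectivity use the inequality
\begin{equation}\label{Count}
(2n+s+2)-j\ \ge\ 2(n+1-j)+s+2\qquad\text{for }j\ge2.
\end{equation}
It says that a loss of $j\ge2$ in rank costs at most $j-1$ in connectivity. A claim
of $d$-connectivity needs proof only for $d\ge-1$, and then the required rank
$2d+s+2$ is at least $s$. So the hypothesis $g\ge s$ of Corollary~\ref{RankGL}, and
later of Corollary~\ref{RankU}, holds whenever we need it.

\begin{prop}\label{Unimodular}
If $S\subset V$ contains a submodule $E$ with $\rk(K,E)\ge2n+s+2$, then
$\calU(K,S)$ is $n$-connected.
\end{prop}

\begin{proof}
We use induction on $n$, the cases $n\le-1$ being clear. Put $g=2n+s+2$. Let
$(a,v)$ belong to a simplex of $\calS(K,E)$ with $g$ vertices, and set
$E_0=E\cap a^\perp$. The other vertices show that $\rk(K,E_0)\ge g-1$.

Consider the full subcomplex $X=\calU(K,E_0)$ of $Z=\calU(K,S)$. For a simplex
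$\tau$ with no vertex in $X$ we have $X_\tau=\calU(\tau^\perp,E_0)$. By
Corollary~\ref{RankGL}(2) for the pairing $(K,E_0)$, the rank of
$(\tau^\perp,E_0)$ is at least $g-(|\tau|+1)$. So $X_\tau$ is
$(n-|\tau|)$-connected by \eqref{Count} and induction, and $(Z,X)$ is
$n$-connected by Lemma~\ref{Links}. But $X$ lies in the link of $v$, since
$a\cdot v=1$ and $a\cdot E_0=0$. Thus $X\to Z$ is also nullhomotopic, and $Z$ is
$n$-connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ConnGL}]
We use induction on $n$, the cases $n\le-1$ being clear. Put $g=2n+s+2$,
$X=\calS(P)$ and $Y=\calU(K,V)$. Let $Z\subset X*Y$ consist of the simplices
$\{(a_i,v_i)\}*\tau$ with $\tau\subset\{a_i\}^\perp$, where either part may be
empty. We check the conditions of Lemma~\ref{Compare}.

(a) For $\sigma=\{(a_i,v_i)\}$, possibly empty, we have
$Y_\sigma=\calU(K,\{a_i\}^\perp)$. Corollary~\ref{RankGL}(1) gives
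$\rk(K,\{a_i\}^\perp)\ge g-|\sigma|$, so Proposition~\ref{Unimodular} applies.

(b) We have $X_\tau=\calS(\tau^\perp,V)$, and $\rk(\tau^\perp,V)\ge g-|\tau|$ by
Corollary~\ref{RankGL}(2). Now use \eqref{Count} and induction.

(c) Choose $b$ with $b\cdot y=1$, and put $Q=P_{(b,y)}=(y^\perp,b^\perp)$. Then
$\calS(Q)$ is a full subcomplex of $X_y=\calS(y^\perp,V)$. The projection
$\pi(v)=v-y(b\cdot v)$ onto $b^\perp$ preserves the pairing with $y^\perp$. Hence,
for a simplex $\sigma$ of $X_y$ with no vertex in $\calS(Q)$,
\[\calS(Q)\cap\Link(\sigma)=\calS(Q_{\pi\sigma}),\]
where $\pi$ acts on second entries. The pairing $Q_{\pi\sigma}$ is the complement
in $P$ of a simplex with $|\sigma|+1$ vertices. So this complex is
$(n-|\sigma|)$-connected by Corollary~\ref{RankGL}(1), \eqref{Count} and induction.
By Lemma~\ref{Links} the $n$-skeleton of $X_y$ can be deformed into $\calS(Q)$,
which lies in the star of $(b,y)$ in $X$.
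\end{proof}

\subsection{Homological Stability}\label{Stability}

The passage from connectivity to stability is standard, and we treat both cases at
once. Let $A$ be a module and $T=R$, or let $A$ be a quadratic module and $T=H$
(see Section~\ref{CpxU}). Put $G_m=\Aut(A\oplus T^m)$. Let $W_m$ be the
semisimplicial set whose $p$-simplices are the embeddings
$T^{p+1}\to A\oplus T^m$ with a chosen complement, orthogonal in the quadratic
case. The \emph{standard} $p$-simplex is given by the last $p+1$ summands, and its
stabiliser is $G_{m-p-1}$. Consider the following condition.
\begin{itemize}
\item[$(*)$] For all $m\ge1$, $W_m$ is $\lfloor\frac{m-2}2\rfloor$-connected, and
$G_m$ is transitive on its $p$-simplices for $p<m$.
\end{itemize}
To verify it we use the following result, which is \cite[Prop.~2.14]{RWW} and
\cite[Prop.~2.10]{HV}.

\begin{lem}\label{Order}
If a simplicial complex is $n$-connected and the link of each simplex $\sigma$ is
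$(n-|\sigma|)$-connected, then the semisimplicial set of its ordered simplices is
$n$-connected.
\end{lem}

The next proof is Quillen's argument. Signed permutations keep the slope
$\frac12$ for commutator subgroups, as for the elementary linear groups in
\cite{vdK} and \cite[Sec.~5.3]{RWW}.

\begin{prop}\label{Quillen}
Assume $(*)$. With constant coefficients, $H_k(G_m)\to H_k(G_{m+1})$ is surjective
for $m\ge2k$ and bijective for $m\ge2k+1$. If $m\ge3$, the same holds for
$G_m'\to G_{m+1}'$.
\end{prop}

\begin{proof}
Let $G_\infty=\bigcup G_m$. Let $\Gamma$ be $G_\infty$ or $G_\infty'$, and put
$\Gamma_m=G_m\cap\Gamma$. It suffices to prove the stated ranges for the groups
$\Gamma_m$. Indeed, the first case shows that $H_1(G_m;\Z)\cong H_1(G_\infty;\Z)$
for $m\ge3$, and then $G_m\cap G_\infty'=G_m'$.

The group $\SL_j(\Z)$ acts on $T^j$. For $T=H$, a matrix acts on the first vectors
of the hyperbolic basis and its inverse transpose on the second ones. As
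$\SL_j(\Z)$ is perfect for $j\ge3$, all signed permutations of the summands $T$
with determinant one lie in $\Gamma$. One of them carries the first vertex of the
standard edge to the second. Since $\Gamma_m$ is normal in $G_m$, it follows from
$(*)$ that for $m\ge2$ adjacent vertices of $W_m$ lie in the same $\Gamma_m$-orbit,
and hence that all vertices do. Passing repeatedly to stabilisers, we see that
$\Gamma_m$ is transitive on $p$-simplices for $p\le m-2$.

The action of $\Gamma_{m+1}$ on the augmented chain complex $C_*$ of $W_{m+1}$ gives
a spectral sequence with
\[E^1_{p,q}=H_q(\Gamma_{m+1};C_p)\quad(p\ge-1),\qquad
E^\infty_{p,q}=0\quad\text{for }p+q\le\tfrac{m-1}2.\]
For $p\le m$ the orbit of the standard simplex contributes a summand
$H_q(\Gamma_{m-p})$, and this is all of $E^1_{p,q}$ if $p\le m-1$. Each face of
the standard $p$-simplex is carried to the standard $(p-1)$-simplex by a
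permutation of the last $p+1$ summands. A sign on the omitted summand makes its
determinant one, and it commutes with $\Gamma_{m-p}$. So on $H_q(\Gamma_{m-p})$ the
differential $d^1$ is the stabilisation map for even $p$ and zero for odd $p$.

We now use induction on $k$, the case $k=0$ being trivial. Let $k\ge1$ and
$m\ge2k+\delta$ with $\delta\in\{0,1\}$. If $q<k$ and $p+q=k+\delta$, then
$m-p\ge2q+1$. By induction, the differential leaving $E^1_{p,q}$ is injective for
even $p$, and the one entering it is surjective for odd $p$. So $E^2_{p,q}=0$ for
these $p,q$, and therefore $E^2_{\delta-1,k}=E^\infty_{\delta-1,k}=0$. This group
is the cokernel of $H_k(\Gamma_m)\to H_k(\Gamma_{m+1})$ if $\delta=0$, and its
kernel if $\delta=1$.
\end{proof}

In the language of~\cite{RWW}, condition $(*)$ and the description of the
stabilisers say that the category associated with our symmetric monoidal groupoid
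is locally homogeneous at $(A,T)$ and satisfies LH3 with slope $2$, hence also
with slope $3$. We may therefore quote the following.

\begin{prop}[{\cite[Thm.~4.20 and Cor.~B]{RWW}}]\label{Twisted}
Assume $(*)$, and let $F$ be a coefficient system of degree $r\ge0$ at $0$ in the
sense of \cite[Def.~4.10]{RWW}. Put $F_m=F(A\oplus T^m)$. For $m\ge1$, the
stabilisation maps out of the following groups are surjective and bijective in
the ranges shown.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l|l}
&\text{surjective}&\text{bijective}\\ \hline
H_k(G_m;F_m)&k\le\frac m2-r&k\le\frac{m-2}2-r\\
H_k(G_m;F_m),\ F\text{ split}&k\le\frac{m-r}2&k\le\frac{m-r-2}2\\
H_k(G_m';F_m)&k\le\frac{m-1}3-r&k\le\frac{m-4}3-r\\
H_k(G_m';F_m),\ F\text{ split}&k\le\frac{m-2r-1}3&k\le\frac{m-2r-4}3
\end{array}
\]
\end{prop}

For $m=0$ the table only asserts surjectivity when $k=r=0$, and this holds by the
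definition of degree.

\begin{thm}\label{MainGL}
If $\rk(A)\ge\sr(R)$, then the conclusions of Propositions~\ref{Quillen}
and~\ref{Twisted} hold for the groups $\GL(A\oplus R^m)$.
\end{thm}

\begin{proof}
Put $s=\sr(R)$, $M=A\oplus R^m$ and $P=(M^*,M)$. Then $W_m$ consists of the ordered
simplices of $\calS(P)$, and the link of $\sigma$ in $\calS(P)$ is
$\calS(P_\sigma)$. The connectivity in $(*)$ follows from Theorem~\ref{ConnGL},
Corollary~\ref{RankGL}(1) and Lemma~\ref{Order}. By the same corollary, any two
$p$-simplices with $p<m$ have isomorphic complements, which gives transitivity.
\end{proof}

A module as in Theorem~A has the form $A\oplus R^m$ with $\rk(A)\ge\sr(R)$. This
proves Theorem~A, as well as its twisted version \cite[Thm.~2.9]{F}.

\section{Homological Stability for Unitary Groups}

The unitary case follows the same plan. It needs an analogue of
Lemma~\ref{ExchangeGL}, while Lemmas~\ref{Links} and~\ref{Compare} and
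Proposition~\ref{Unimodular} are used as they stand.

\subsection{The Complex and its Connectivity}\label{CpxU}

Let $r\mapsto\bar r$ be an anti-involution of $R$, and let $\eps$ be central with
$\eps\bar\eps=1$. Let $\Lambda$ be an additive subgroup with
\[\{r-\eps\bar r\mid r\in R\}\subset\Lambda\subset\{r\mid\eps\bar r=-r\}\]
and $\bar r\Lambda r\subset\Lambda$ for all $r$. A \emph{quadratic module} is a
right module $M$ with a form $\lambda\colon M\times M\to R$, antilinear in the
first and linear in the second variable, and a function $\mu\colon M\to R/\Lambda$,
such that
\begin{enumerate}
\item[(Q1)] $\lambda(x,y)=\eps\overline{\lambda(y,x)}$,
\item[(Q2)] $\mu(xr)=\bar r\mu(x)r$,
\item[(Q3)] $\mu(x+y)=\mu(x)+\mu(y)+\lambda(x,y)$ in $R/\Lambda$,
\item[(Q4)] $\lambda(x,x)=c+\eps\bar c$ for $c\in\mu(x)$.
\end{enumerate}
The customary axiom (Q4) is not listed in~\cite{F}. Remark~\ref{Axiom} shows that
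our theorems also hold without it. Note that every submodule of a quadratic module
is a quadratic module.

The module $H$ is free on $e,f$, with $\lambda(e,f)=1$,
$\lambda(e,e)=\lambda(f,f)=0$ and $\mu(e)=\mu(f)=0$. A \emph{hyperbolic pair} in
$M$ is a pair $(e,f)$ satisfying these equations. Let $\HU(M)$ be the simplicial
complex of finite sets of mutually orthogonal hyperbolic pairs. A simplex $\sigma$
spans a copy of the non-singular module $H^{|\sigma|}$, so
$M\cong\sigma^\perp\oplus H^{|\sigma|}$. Thus $g(M)$ is the supremum of the numbers
$|\sigma|$. The link of $\sigma$ is $\HU(\sigma^\perp)$.

\begin{defn}[\cite{MvdK}]
The unitary stable rank $\usr(R)$ is the least $s$ such that $(\mathrm S_s)$ holds
and the elementary subgroup of $U(H^{s+1})$ is transitive on the unimodular vectors
with any given value of $\mu$.
\end{defn}

From now on $s=\usr(R)<\infty$. We use transitivity only for the whole group
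$U(H^{s+1})$.

\begin{thm}\label{ConnU}
If $g(M)\ge2n+s+2$, then $\HU(M)$ is $n$-connected, and so is the semisimplicial
set of its ordered simplices.
\end{thm}

The algebra needed for the proof is contained in the following lemma.

\begin{lem}\label{ExchangeU}
Let $M=M'\oplus H$ with $g(M')\ge s$, and let $\ell\colon M\to R$ be a linear
surjection. Then $M$ contains a hyperbolic pair $(e,f)$ with $\ell(f)=1$ and
$\langle e,f\rangle^\perp\cong M'$.
\end{lem}

\subsection{Proof of Lemma~\ref{ExchangeU}}

We recall two classical facts. First, let $e_1,\dots,e_j$ span a submodule $E$ on
which $\lambda$ and $\mu$ vanish, and suppose that
$\lambda(e_i,f_l')=\delta_{il}$. Choose $c_l\in\mu(f_l')$ and put
\begin{equation}\label{Complete}
f_l=f_l'-e_l\bar\eps c_l-\sum_{i<l}e_i\bar\eps\lambda(f_i',f_l').
\end{equation}
Since $\lambda(f_i',e_l)=\eps\delta_{il}$, we get $\mu(f_l)=0$, and
$\lambda(f_i,f_l)=\lambda(f_i',f_l)=0$ for $i<l$. Also $\lambda(f_l,f_l)=0$ by
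(Q4). So $\{(e_i,f_i)\}$ is a simplex, with the same span as the $e_i$ and $f_i'$.

Second, let $\sigma=\{(e_i,f_i)\}$ be any simplex, and let $E$ and $F$ be the spans
of the $e_i$ and of the $f_i$. Then $E^\perp=E\oplus\sigma^\perp$ and
$F^\perp=F\oplus\sigma^\perp$. Hence, as quadratic modules,
\begin{equation}\label{Reduce}
E^\perp/E\cong\sigma^\perp\cong F^\perp/F.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{ExchangeU}]
Write $M'=N\oplus H^s$. Let $e_i,f_i$ be the basis of $H^s$, and let $E$ be the
span of the $e_i$. As $M=E^\perp\oplus\langle f_1,\dots,f_s\rangle$ as a module, we
can write $1=\ell(u)+\sum\ell(f_i)r_i$ with $u\in E^\perp$. The anti-involution
turns $(\mathrm S_s)$ into the same condition for right ideals. So there are
$f_i'=f_i+ut_i$ such that the $\ell(f_i')$ generate $R$ as a right ideal.

We still have $\lambda(e_i,f_l')=\delta_{il}$. By \eqref{Complete} the $e_i$ and
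$f_i'$ span a copy of $H^s$, and by \eqref{Reduce} its orthogonal complement is
isomorphic to $E^\perp/E\cong N\oplus H$. Adding this last $H$ to it, we obtain a
submodule $L\cong H^{s+1}$ with $L^\perp\cong N$ and $\ell(L)=R$.

As $L$ is non-singular, $\ell|_L=\lambda(v,-)$ for a unimodular $v\in L$. Choose
$c\in\mu(v)$, and let $(e,f)$ be the first pair of a hyperbolic basis of $L$. The
vector $e+fc$ is unimodular and $\mu(e+fc)=\mu(v)$. By transitivity we can choose
the basis so that $v=e+fc$. Then $\ell(f)=1$ and
$\langle e,f\rangle^\perp\cong N\oplus H^s=M'$.
\end{proof}

Part (1) of the next corollary is Witt cancellation, compare~\cite{MvdKV} and
\cite[Cor.~3.14]{F}.

\begin{cor}\label{RankU}
Let $g\ge s$ and $g(M)\ge g+j$.
\begin{enumerate}
\item The modules $\sigma^\perp$, for $\sigma\in\HU(M)$ with $|\sigma|=j$, are all
isomorphic, and have Witt index at least $g$.
\item If $\ell\colon M\to R^j$ is a linear surjection, then $g(\ker\ell)\ge g$.
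\end{enumerate}
\end{cor}

\begin{proof}
As before we may assume $j=1$ and write $M=M'\oplus H$ with $g(M')\ge g$.

(1) Given a hyperbolic pair $(x,y)$, apply Lemma~\ref{ExchangeU} to
$\ell=\lambda(x,-)$. Then $(x,f)$ is a hyperbolic pair too, and \eqref{Reduce}
gives
\[\langle x,y\rangle^\perp\cong\langle x,f\rangle^\perp\cong
\langle e,f\rangle^\perp\cong M'.\]

(2) Take $(e,f)$ as in Lemma~\ref{ExchangeU}. The map $x\mapsto x-f\ell(x)$ embeds
$\langle e,f\rangle^\perp\cong M'$ in $\ker\ell$, preserving $\lambda$ and $\mu$.
\end{proof}

\subsection{Proof of Theorem~\ref{ConnU}}

Regard $\lambda$ as a pairing $(M,M)$, the first copy being a left module by
$ra=a\bar r$. Its unimodular sets are those called $\lambda$-unimodular
in~\cite{F}. For such a set $\tau$, the submodule $\tau^\perp$ is the kernel of the
linear surjection $(\lambda(v,-))_{v\in\tau}\colon M\to R^\tau$. For $N\subset M$
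put $I(N)=\{x\in N\mid\mu(x)=0\}$.

We use induction on $n$, for all quadratic modules at once. The cases $n\le-1$ are
clear. Put $g=2n+s+2$ and
\[X=\HU(M),\qquad Y=\calU(M,I(M)).\]
The vertices of a simplex of $Y$ need not be orthogonal to each other. Let
$Z\subset X*Y$ consist of the simplices $\sigma*\tau$ with
$\tau\subset\sigma^\perp$, where either part may be empty. Then
\[Y_\sigma=\calU(M,I(\sigma^\perp)),\qquad X_\tau=\HU(\tau^\perp).\]
We check the conditions of Lemma~\ref{Compare}.

(a) Let $\sigma$ be a simplex of $X$ with $|\sigma|\le n+1$, or empty. By
Corollary~\ref{RankU}(1), $\HU(\sigma^\perp)$ has a simplex $\{(e_i,f_i)\}$ with
$g-|\sigma|$ vertices. The span $E$ of the $e_i$ lies in $I(\sigma^\perp)$, and
$\rk(M,E)\ge g-|\sigma|$ because $\lambda(f_i\eps,e_l)=\delta_{il}$. By
Proposition~\ref{Unimodular}, $Y_\sigma$ is $(n-|\sigma|)$-connected.

(b) Let $2\le|\tau|\le n+2$. By Corollary~\ref{RankU}(2) we have
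$g(\tau^\perp)\ge g-|\tau|$. So $X_\tau$ is $(n+1-|\tau|)$-connected by
\eqref{Count} and induction.

(c) Let $e$ be a vertex of $Y$. By \eqref{Complete} it belongs to a hyperbolic pair
$(e,f)$. Put $N=\langle e,f\rangle^\perp$, so that $e^\perp=N\oplus eR$ and
$\HU(N)$ is a full subcomplex of $X_e=\HU(e^\perp)$. The projection
$\pi\colon e^\perp\to N$ preserves $\lambda$ and $\mu$. Hence, for a simplex
$\sigma$ of $X_e$ with no vertex in $\HU(N)$,
\[\HU(N)\cap\Link(\sigma)=\HU\bigl(N\cap(\pi\sigma)^\perp\bigr).\]
The module on the right is the orthogonal complement in $M$ of the simplex
$\pi\sigma\cup\{(e,f)\}$, which has $|\sigma|+1$ vertices. So this complex is
$(n-|\sigma|)$-connected by Corollary~\ref{RankU}(1), \eqref{Count} and induction.
By Lemma~\ref{Links} the $n$-skeleton of $X_e$ can be deformed into $\HU(N)$, which
lies in the star of $(e,f)$ in $X$.

Thus $\HU(M)$ is $n$-connected. The link $\HU(\sigma^\perp)$ of a simplex is
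$(n-|\sigma|)$-connected by Corollary~\ref{RankU}(1) and induction, so
Lemma~\ref{Order} gives the statement about ordered simplices.\qed

\subsection{Homological Stability}

\begin{thm}\label{MainU}
If $g(A)\ge\usr(R)$, then the conclusions of Propositions~\ref{Quillen}
and~\ref{Twisted} hold for the groups $U(A\oplus H^m)$.
\end{thm}

\begin{proof}
Here $W_m$ consists of the ordered simplices of $\HU(A\oplus H^m)$. It is
$\lfloor\frac{m-2}2\rfloor$-connected by Theorem~\ref{ConnU}. By
Corollary~\ref{RankU}(1), any two $p$-simplices with $p<m$ have isomorphic
orthogonal complements, so they lie in the same orbit. Thus $(*)$ holds.
\end{proof}

A quadratic module as in Theorem~B has the form $A\oplus H^m$ with
$g(A)\ge\usr(R)$. This proves Theorem~B, as well as its twisted version
\cite[Thm.~3.25]{F}.

\begin{rmk}\label{Axiom}
Suppose that $M$ satisfies only (Q1)--(Q3). The function
$d(x)=\lambda(x,x)-c-\eps\bar c$, where $c\in\mu(x)$, is well defined and additive,
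and $d(xr)=\bar rd(x)r$. So $M_0=d^{-1}(0)$ is a submodule which satisfies (Q4) and
contains every hyperbolic pair. Hence $\HU(M)=\HU(M_0)$ and $g(M)=g(M_0)$, and
Theorem~\ref{ConnU} holds for $M$. The proof of Lemma~\ref{ExchangeU} works for $M$
whenever $\ell(M_0)=R$, since one can then take $u\in M_0$. This applies to the
functional used in Corollary~\ref{RankU}(1). So Theorem~\ref{MainU} and Theorem~B
hold without (Q4).
\end{rmk}

\section{Moduli Spaces of High Dimensional Manifolds}\label{Manifolds}

Following~\cite{GRW}, Friedrich associates with a compact connected manifold $W$ of
dimension $2n\ge6$ a quadratic module over $\Z[\pi_1(W)]$. She deduces stability for
$B\Diff_\partial(W)$ by lifting nullhomotopies from the complex of hyperbolic pairs
to a complex of embedded submanifolds. The connectivity statement used there is
\cite[Cor.~4.9]{F}. It is phrased in terms of the stable Witt index
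$\bar g(M)=\sup_j\,(g(M\oplus H^j)-j)$, and is contained in the following.

\begin{cor}
Let $\bar g(M)\ge g$, and let $\sigma$ be a simplex of $\HU(M)$ or empty. Then
$\HU(\sigma^\perp)$ and the semisimplicial set of its ordered simplices are
$\lfloor\frac{g-|\sigma|-\usr(R)-2}2\rfloor$-connected.
\end{cor}

\begin{proof}
There is nothing to prove unless $g-|\sigma|\ge s$. Choose $j$ with
$g(M\oplus H^j)\ge g+j$. The module $\sigma^\perp$ is the orthogonal complement in
$M\oplus H^j$ of a simplex with $|\sigma|+j$ vertices. So
$g(\sigma^\perp)\ge g-|\sigma|$ by Corollary~\ref{RankU}(1), and
Theorem~\ref{ConnU} applies.
\end{proof}

For the geometric deduction of \cite[Thm.~C]{F} from this statement we refer to
\cite[Sec.~4]{F}.

\end{document}
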